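\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\Zb}{\mathsf Z}
\newcommand{\ib}{\mathsf i}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Primary singularities on surfaces: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manifolds and vector fields are $C^\infty$, and manifolds have no boundary.
A zero $p$ of a vector field $X$ is a primary singularity if no vector field
$Y$ near $p$ satisfies both $Y(p)\neq0$ and $[Y,X]=fX$ with $f$ continuous.
Hirsch and Turiel proved that, on a surface, a block of non-flat zeros with
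non-zero Poincar\'e--Hopf index contains a primary singularity. We give a
one-page proof. In the absence of primary singularities, the orthogonal
reflection that fixes $X$ extends across the block. It leaves $X$ unchanged and
reverses the sign of the index, so the index is zero. The argument needs no
covering space, no distinction of cases and no description of the block. It
also yields a version of the theorem in every even dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIn}

A non-zero index forces a vector field to vanish somewhere, and under suitable
bracket relations it forces several vector fields to vanish at the same point.
On closed surfaces of non-zero Euler characteristic this was shown by Lima
\cite{Lima} for commuting fields and by Plante \cite{Plante} for
finite-dimensional nilpotent Lie algebras. Bonatti \cite{Bonatti} located common
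zeros of two commuting analytic fields, in dimensions $3$ and $4$, inside any
block of zeros of non-zero index. On surfaces, commutation was weakened to
tracking by Hirsch \cite{Hi} and by Hirsch and Turiel \cite{HTan}, who then found
in \cite{HT} a single point that serves for all tracking fields at once.

The purpose of this note is to give a simpler proof of the main theorem of
\cite{HT} (Theorem \ref{main} below).

All manifolds are real, $C^\infty$ and without boundary, and all vector fields
are $C^\infty$. Let $X$ be a vector field on a manifold $P$, with zero set
$\Zb(X)$. We call $X$ \emph{flat} at $p$ if its Taylor series at $p$ is zero. In
coordinates centred at $p$ this amounts to $X(z)=O(|z|^N)$ for every $N$.

A vector field $Y$ \emph{tracks} $X$ if $[Y,X]=fX$, on the domain of $Y$, for
some continuous function $f$. A zero $p$ of $X$ is a \emph{primary singularity}
if $Y(p)=0$ whenever $Y$ is defined near $p$ and tracks $X$.

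A \emph{block} of $X$ is a non-empty compact set $K\subset\Zb(X)$ that is open in
$\Zb(X)$. Let $U$ be a precompact open neighbourhood of $K$ with
$\Zb(X)\cap\overline U=K$. The \emph{index} $\ib_K(X)$ is the sum of the
Poincar\'e--Hopf indices of the zeros in $U$ of a close approximation of $X$ with
finitely many zeros there. It depends neither on $U$ nor on the approximation
\cite[\S3]{Hian}. The block is \emph{essential} if $\ib_K(X)\neq0$.

We use only this definition, with approximations whose zeros are non-degenerate.
Explicitly, given a Riemannian metric, there is $\varepsilon>0$ with the following
property. Call a vector field $X'$ \emph{admissible} if $|X'-X|<\varepsilon$ on
$\overline U$ and the derivative $D_qX'\colon T_qP\to T_qP$ is invertible at each
zero $q\in\overline U$ of $X'$. Then every admissible $X'$ satisfies
\begin{equation}\label{index}
\ib_K(X)=\sum_{q\in\Zb(X')\cap U}\sign\det D_qX' .
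\end{equation}
Admissible fields exist by the transversality theorem. No orientation enters
\eqref{index}, since $D_qX'$ is an endomorphism.

The following theorem is proved in Section \ref{secPr}.

\begin{theorem}[Hirsch--Turiel {\cite[Theorem 1.1]{HT}}]\label{main}
Let $X$ be a vector field on a surface $M$, and let $K$ be an essential block of
$X$ at no point of which $X$ is flat. Then some point of $K$ is a primary
singularity of $X$.
\end{theorem}

Taking $K=\Zb(X)$ and applying the Poincar\'e--Hopf theorem gives:

\begin{corollary}[{\cite[Corollary 1.2]{HT}}]
Every nowhere flat vector field on a compact connected surface of non-zero Euler
characteristic has a primary singularity.
\end{corollary}

Section \ref{secEv} extends the theorem to even dimensions and Section
\ref{secEx} contains three examples. Neither is needed for the proof.

\begin{remark}
\textbf{(a)} We know of two earlier arguments: the proof in \cite[\S2]{HT}, and
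Hirsch's proof \cite[Theorem 1.2]{Hi} for the case in which one tracking field is
non-zero on all of $K$. From them we take the factorization of $X$ in a flow box
and the idea of extending the direction of $X$ across $K$.

\textbf{(b)} Both arguments then split into two cases, according to whether a
line field is orientable. The orientable case is settled by a perturbation
\cite[\S2.1]{HT} or by a homotopy along the boundary of a subsurface
\cite[Propositions 2.3 and 2.4]{Hi}. The other case is settled by lifting to a
double cover and comparing the indices above and below. In \cite{HT} the block is
also shown beforehand to be a $1$-manifold, and reduced to one circle. Here all of
this is replaced by applying one reflection to formula \eqref{index}.

The local step is shorter as well. In \cite[Lemmas 2.1 and 2.3]{HT} it involves
iterated brackets with an auxiliary vector field and the differentiability of
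$f$, and in \cite{Hi} it relies on the invariance of the order of $X$ along the
orbits of $Y$. Here one inequality suffices.

\textbf{(c)} The change of sign is a classical device. It is the reason why an
orientation-reversing automorphism of a vector bundle forces twice its Euler class
to vanish; see \cite[Properties 9.3 and 9.4]{MS}. Our contribution is to see that
$X$ itself supplies such an automorphism near $K$.
\end{remark}

For transversality and the index of a non-degenerate zero, see \cite{HiDT} and
\cite[\S6]{Mi}.

\section{Other results}\label{secRe}

The proof rests on one lemma.

\begin{lemma}\label{local}
Let $p$ be a zero of a vector field $X$ on a surface. If $X$ is not flat at $p$
and $p$ is not primary, then near $p$ there is a nowhere zero vector field $V$
such that $X(q)\in\RR V(q)$ at every point $q$.
\end{lemma}

\begin{proof}
Take $Y$ near $p$ with $Y(p)\neq0$ and $[Y,X]=fX$, where $f$ is continuous. Choose
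coordinates $(x,y)$ on a square centred at $p$ in which $Y=\partial/\partial x$,
and regard $X$ as a map into $\RR^2$. Then $\partial X/\partial x=fX$, so
\[
X(x,y)=e^{F(x,y)}X(0,y),\qquad\text{where } F(x,y)=\int_0^xf(t,y)\,dt .
\]
In particular $|X(x,y)|\le2|X(0,y)|$ near the origin. Hence $y\mapsto X(0,y)$ is
not flat at $0$: otherwise $X(x,y)=O(|y|^N)$ for every $N$, and $X$ would be flat
at $p$. By Taylor's formula, $X(0,y)=y^nV(y)$ for some $n$ and some smooth $V$
with $V(0)\neq0$. Thus $X(x,y)=y^ne^{F(x,y)}V(y)$, and $(x,y)\mapsto V(y)$ is the
required vector field.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secPr}

We suppose that no point of $K$ is primary and show that $\ib_K(X)=0$. After
removing from $M$ the closed set $\Zb(X)\setminus K$, we may assume $\Zb(X)=K$. Fix
a Riemannian metric. For a non-zero tangent vector $v$ let
\[
S_v(w)=2\,\frac{\langle w,v\rangle}{\langle v,v\rangle}\,v-w
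\]
be the reflection of the tangent plane that fixes $v$. It is an isometry of
determinant $-1$, it is smooth in $v$, and it depends only on the line $\RR v$.

\smallskip
\textbf{1.} \emph{The field of reflections $S_X$, defined on $M\setminus K$,
extends smoothly to $M$.} Near each point of $K$, Lemma \ref{local} provides the
smooth extension $S_V$. The set $M\setminus K$ is dense, because $X$ would be flat
at an interior point of $K$. So these local extensions agree on their overlaps.
They define a smooth field $R$ of isometries $R_q\colon T_qM\to T_qM$ with
\[
RX=X\qquad\text{and}\qquad\det R=-1 .
\]

\textbf{2.} \emph{The field $R$ reverses the index.} Let $X'$ be admissible. The
vector field $RX'$ has the same zeros as $X'$, and
\[
|RX'-X|=|R(X'-X)|=|X'-X| .
\]
At a zero $q$ of $X'$ the product rule gives $D_q(RX')=R_q\circ D_qX'$, whence
\[
\det D_q(RX')=-\det D_qX' .
\]
So $RX'$ is admissible too. Formula \eqref{index}, applied to $X'$ and to $RX'$,
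gives $\ib_K(X)=-\ib_K(X)$. Therefore $\ib_K(X)=0$, contrary to the hypothesis
that $K$ is essential. \qed

\subsection{Even dimensions}\label{secEv}

Since the topology of $K$ played no role, the argument is not confined to
surfaces. For $m=2$ the next statement is Theorem \ref{main}.

\begin{theorem}\label{even}
Let $X$ be a vector field on a manifold of even dimension $m\ge2$, and let $K$ be
an essential block of $X$ at no point of which $X$ is flat. Then there is $p\in K$
such that any $m-1$ vector fields defined near $p$ and tracking $X$ are linearly
dependent at $p$.
\end{theorem}

\begin{proof}
Now $\det S_v=(-1)^{m-1}=-1$. Hence Section \ref{secPr} applies unchanged, once
the conclusion of Lemma \ref{local} is established at any $p\in K$ where $m-1$
tracking fields $Y_1,\dots,Y_{m-1}$ are independent.

Let $\phi^j$ be the local flow of $Y_j$, and let $[Y_j,X]=f_jX$. The vector
$w(s)=(d\phi^j_s)^{-1}X(\phi^j_s(q))$ satisfies $w'(s)=f_j(\phi^j_s(q))\,w(s)$.
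So $X(\phi^j_s(q))$ equals $d\phi^j_sX(q)$ times a positive factor that is
continuous in $(s,q)$.

Put $G_t=\phi^1_{t_1}\circ\dots\circ\phi^{m-1}_{t_{m-1}}$, and take a curve
$\gamma$ with $\gamma(0)=p$ and $\gamma'(0)$ outside the span of the $Y_j(p)$. Then
$(t,y)\mapsto G_t(\gamma(y))$ is a local diffeomorphism at the origin, and
\[
X\bigl(G_t(\gamma(y))\bigr)=e^{F(t,y)}\,dG_t\,X(\gamma(y))
\]
with $F$ continuous. Near the origin the left side is bounded by a constant times
$|X(\gamma(y))|$. As in Lemma \ref{local}, it follows that $X(\gamma(y))=y^nW(y)$
with $W$ smooth and $W(0)\neq0$. Set $V(G_t(\gamma(y)))=dG_t\,W(y)$.
\end{proof}

\section{Examples}\label{secEx}

\begin{example}
The case that requires a double cover in the earlier proofs does occur. On the
M\"obius band $\RR^2/\bigl((x,y)\sim(x+1,-y)\bigr)$ with its flat metric, take
$X_1=y\,\partial/\partial y$ and $X_2=y^2\,\partial/\partial x$. Both commute with
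$\partial/\partial x$, so their zero set $\{y=0\}$ contains no primary
singularity. The line field tangent to $X_1$, used in \cite{Hi}, is not orientable.
Neither is the line field orthogonal to $X_2$, used in \cite{HT}. The reflections,
however, are simply the constant matrices $\diag(-1,1)$ and $\diag(1,-1)$.
\end{example}

\begin{example}
By Lemma \ref{local}, a non-flat zero at which the line $\RR X$ has no limit is
primary. Section \ref{secPr} shows that $K$ contains a point across which this
line does not extend smoothly. For instance, the analytic field on
$S^2\subset\RR^3$ of \cite[Example 3.2]{HT} is $X(x)=x_1(e_2-x_2x)$, where
$e_2=(0,1,0)$. Off its zero set $\{x_1=0\}$ it is tangent to the meridians joining
$e_2$ to $-e_2$. Their tangent lines have no limit at $\pm e_2$, so both poles are
primary singularities.
\end{example}

\begin{example}
Theorem \ref{even} is sharp in two respects. On $S^{2k}\times\RR^r$, $k\ge1$, let
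$X$ be the radial field of the second factor, and let $K=S^{2k}\times\{0\}$. Adding
to $X$ a small vector field of $S^{2k}$ with non-degenerate zeros shows that
$\ib_K(X)=\chi(S^{2k})=2$. Every vector field of the first factor commutes with
$X$, so at each point of $K$ there are $2k$ independent tracking fields. For $r=1$
this shows that the theorem fails in every odd dimension $m\ge3$. For $r=2$ it
shows that $m-1$ cannot be lowered to $m-2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bonatti} C. Bonatti, \emph{Champs de vecteurs analytiques commutants, en
dimension $3$ ou $4$: existence de z\'eros communs}, Bol. Soc. Brasil. Mat. (N.S.)
\textbf{22} (1992), 215--247.

\bibitem{HiDT} M.W. Hirsch, \emph{Differential Topology}, Springer, New York, 1976.

\bibitem{Hian} M.W. Hirsch, \emph{Zero sets of Lie algebras of analytic vector
fields on real and complex $2$-dimensional manifolds}, arXiv:1310.0081.

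\bibitem{Hi} M.W. Hirsch, \emph{Common zeroes of families of smooth vector fields
on surfaces}, Geom. Dedicata \textbf{182} (2016), 43--49. Numbering as in
arXiv:1506.02185.

\bibitem{HTan} M.W. Hirsch and F.J. Turiel, \emph{Zero sets of Lie algebras of
analytic vector fields on real and complex two-dimensional manifolds}, Ergodic
Theory Dynam. Systems \textbf{39} (2019), 954--979; arXiv:1606.08322.

\bibitem{HT} M.W. Hirsch and F.J. Turiel, \emph{Primary singularities of vector
fields on surfaces}, Geom. Dedicata \textbf{207} (2020), 243--253. Numbering as in
arXiv:1807.04533.

\bibitem{Lima} E. Lima, \emph{Common singularities of commuting vector fields on
$2$-manifolds}, Comment. Math. Helv. \textbf{39} (1964), 97--110.

\bibitem{Mi} J. Milnor, \emph{Topology from the Differentiable Viewpoint},
University Press of Virginia, Charlottesville, 1965.

\bibitem{MS} J. Milnor and J. Stasheff, \emph{Characteristic Classes}, Ann. of
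Math. Studies 76, Princeton University Press, Princeton, 1974.

\bibitem{Plante} J. Plante, \emph{Fixed points of Lie group actions on surfaces},
Ergodic Theory Dynam. Systems \textbf{6} (1986), 149--161.

\end{thebibliography}

\bigskip

\emph{AMS Subject Classification:} 37C10, 57R25, 58K45.

\emph{Key words:} Primary singularity. Tracking. Poincar\'e--Hopf index.
Reflection. Surface.

\end{document}
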